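\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=28mm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}[section]
\newtheorem{observation}{Observation}[section]
\DeclareMathOperator{\ch}{ch}
\newcommand{\chsf}{\ch_f^s}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\tC}{\mathsf C}
\newcommand{\tF}{\mathsf F}

\title{\large\bfseries The strong fractional choice number can exceed the choice number by a polynomial factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A question of Erd\H{o}s, Rubin and Taylor suggests that doubling the lists of a graph should allow every vertex to receive twice as many colors. This is known to be false: Gu and Xu found $k$-choosable graphs that are not $(2k+t,2)$-choosable with $t$ of order $\sqrt k$. We show that multiplying the list size by any constant is still not enough. For every sufficiently large $k$, we construct a graph $G$ with choice number $k$ that is not $(\lceil2k^{1.01}\rceil,2)$-choosable. Its strong fractional choice number is at least $k^{1.01}$, so $\chsf(G)/\ch(G)$ is unbounded. More generally, for every fixed $b\ge1$ and all large $k$, some $(k,b)$-choosable graph is not $(\lceil2k^{1.01}\rceil,b+1)$-choosable.
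\end{abstract}

\section{Introduction}

Suppose that every vertex $v$ of a graph $G$ has a list $L(v)$ of colors. A \emph{$b$-fold $L$-coloring} selects $b$ colors from each list so that the selections at adjacent vertices are disjoint. If such a coloring exists whenever all lists have size $a$, then $G$ is \emph{$(a,b)$-choosable}. We write \emph{$a$-choosable} when $b=1$, and the least such $a$ is the \emph{choice number} $\ch(G)$. Zhu~\cite{Zhu} defined the \emph{strong fractional choice number} $\chsf(G)$ as the infimum of all $r$ for which $a/b\ge r$ guarantees $(a,b)$-choosability. Hence a graph that is not $(a,b)$-choosable has $\chsf(G)\ge a/b$.

Is every $(a,b)$-choosable graph $(am,bm)$-choosable? This question of Erd\H{o}s, Rubin and Taylor~\cite{ERT} has a positive answer for $(a,b)=(2,1)$, by Tuza and Voigt~\cite{TV}. The first counterexamples, with $a\ge4$, $b=1$ and $m=2$, are due to Dvo\v{r}\'ak, Hu and Sereni~\cite{DHS}. Recently Gu and Xu~\cite{GX} and Hu and Li~\cite{HL} independently showed that $\chsf(G)$ can exceed $\ch(G)$. Following~\cite{HL}, let $F(k,b)$ be the supremum of $\chsf(G)$ over all $(k,b)$-choosable graphs, and let $F(k)=F(k,1)$.

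\begin{question}[Hu and Li~\cite{HL}]\label{q}
How fast does $F(k)-k$ grow?
\end{question}

Hu and Li proved $F(k,b)-k/b=\Omega(\log k/\log\log k)$ for every fixed $b$. Gu and Xu constructed graphs of choice number $k$ that are not $(2k+t,2)$-choosable with $t=\Omega(\sqrt k)$, and they obtained
\[
k+\Omega(\sqrt k)\le F(k)\le2^{(1+o(1))k}.
\]
These results leave open whether the question of Erd\H{o}s, Rubin and Taylor has a positive answer up to a constant factor in the list size. We show that it does not, already for multiplicity two.

\begin{theorem}\label{thm:two}
For every sufficiently large integer $k$, there is a graph $G$ with $\ch(G)=k$ that is not $(\lceil2k^{1.01}\rceil,2)$-choosable.
\end{theorem}

In fact, one additional color per vertex can be this expensive at every multiplicity.

\begin{theorem}\label{thm:main}
Let $b\ge1$ be an integer. For every sufficiently large integer $k$, there is a $(k,b)$-choosable graph that is not $(\lceil2k^{1.01}\rceil,b+1)$-choosable.
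\end{theorem}

Theorem~\ref{thm:two} follows by taking $b=1$ and adding a disjoint copy of $K_k$. We record two consequences.

\begin{corollary}
Let $b$ be fixed and let $k$ be sufficiently large.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $F(k)\ge k^{1.01}$ and $F(k,b)\ge2k^{1.01}/(b+1)$.
\item There is a graph of choice number $k$ whose choice number exceeds $k^{1.01}$ after each vertex is replaced by two nonadjacent twins.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) is immediate. For (2), take $G$ from Theorem~\ref{thm:two}. If the enlarged graph were $a$-choosable with $a\le k^{1.01}$, then dividing each list between the two twins would show that $G$ is $(2a,2)$-choosable.
\end{proof}

We have not optimized the exponent $1.01$, and we do not determine the order of growth in Question~\ref{q}. Our graphs are enormous and contain large cliques.

Two earlier ideas are important for the proof. Yu and Yu~\cite{YY} disproved the Alon--Krivelevich conjecture by using a fixed-point theorem to adapt a product measure to a given list coloring. We use that method to exploit lists much longer than the logarithm of the degrees. We also use the biased disjointness graph, familiar from Dinur and Safra~\cite{DS}, whose large independent sets are governed by few coordinates; Lemma~\ref{lem:decode} is a simple statement in the spirit of Dinur and Friedgut~\cite{DF}.

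Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:main}. All graphs are finite and simple, and $[n]=\{1,\dots,n\}$. A graph is \emph{$d$-degenerate} if its vertices can be ordered so that each has at most $d$ earlier neighbors. Asymptotic notation refers to $k\to\infty$ with $b$ fixed, unless stated otherwise. We use Chernoff bounds and the Fourier expansion on the biased cube~\cite{OD} freely.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Subsection~\ref{sub:tools} collects the tools. In Subsection~\ref{sub:J} we construct an auxiliary graph $J$ with many planted sets, each named by an \emph{index}. An index carries a \emph{message} and a \emph{class}. We obtain $G$ by replacing the vertices of $J$ with cliques.

In Subsection~\ref{sub:good} we color from lists of size $k$ by giving all colors the same message. That message records how the scarce room at the \emph{capacity nodes} is shared among the classes. In Subsection~\ref{sub:bad} we consider much longer lists. A fixed-point argument forces almost every color to follow a single index. If many classes of one message occur, the capacity nodes cannot be colored. Otherwise the \emph{filter nodes} cannot be colored.

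Fix $b$, let $k$ be large, and put
\begin{gather*}
q=100b,\quad g=\lceil2k^{1/100}\rceil,\quad K=gk,\quad N=kg^{46},\quad H=2\lfloor kg^{-21}\rfloor,\\
\ell=g^{23},\quad\theta=g^{-68},\quad\beta=g^{-16},\quad\Delta=e^{H\ln^2k},\quad\zeta=(12\Delta)^{-4},\\
S=q^2g,\quad m=\lceil\ln^2g\rceil,\quad D=m^2S^3,\quad B=\beta k/(qD).
\end{gather*}
Let $R$ be the largest multiple of $b$ not exceeding $(1-8/q)B$, and let $r$ be the largest multiple of $b$ not exceeding $R/(15qS)$. Put $\delta=r/(8K)$ and $\varepsilon=g^{-1/4}\delta$. Then $H=\Theta(g^{79})$, $r=\Theta(kg^{-20}/\ln^4g)$ and $\delta=\Theta(g^{-21}/\ln^4g)$. Consequently,
\begin{equation}\label{eq:par}
\ln\frac1\zeta=o(r),\qquad\ell K=o(N),\qquad\theta N+\frac K\ell+\frac{K^3}{HN}+\frac{\ln k}\theta=o(H).
\end{equation}
We construct a $(k,b)$-choosable graph that is not $(K,b+1)$-choosable. This suffices because $K\ge2k^{1.01}$.

\subsection{Estimates for product measures and partitions}\label{sub:tools}

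Let $I$ be any finite set, let $W=\{0,1\}^I$, and let $\mu$ be the product measure in which each coordinate equals $1$ with probability $\beta$. Put $W_i=\{w:w_i=1\}$. Throughout, $(w,w')$ denotes the random pair in which, independently for each $i$, the pair $(w_i,w'_i)$ equals $(1,0)$, $(0,1)$ or $(0,0)$ with probabilities $\beta$, $\beta$ and $1-2\beta$. Both $w$ and $w'$ have law $\mu$. With $\lambda=\beta/(1-\beta)$, the Fourier expansion with respect to $\mu$ gives
\begin{equation}\label{eq:fourier}
\E f(w)f'(w')=\sum_{P\subseteq I}(-\lambda)^{|P|}\hat f(P)\hat f'(P).
\end{equation}

\begin{lemma}\label{lem:hyper}
If $f,f'\colon W\to[0,2]$, then $\E f(w)f'(w')\le2(\E f\cdot\E f')^{3/4}$.
\end{lemma}

\begin{proof}
The General Hypercontractivity Theorem~\cite[Chapter~10]{OD} states, in particular, that $\sum_Pt^{2|P|}\hat f(P)^2\le\|f\|_{4/3}^2$ for $0\le t\le\beta^{1/4}/\sqrt3$. Take $t=\sqrt\lambda$. By Cauchy--Schwarz, \eqref{eq:fourier} is at most $\|f\|_{4/3}\|f'\|_{4/3}$. Finally, $\|f\|_{4/3}\le2^{1/4}(\E f)^{3/4}$.
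\end{proof}

Call $A,A'\subseteq W$ \emph{separated} if $\Pb(w\in A,\ w'\in A')\le\beta^3$.

\begin{lemma}\label{lem:decode}
If $\mu(A)\ge\delta/3$, then there is an $i\in I$ such that $\mu(A'\setminus W_i)\le\varepsilon$ for every $A'$ separated from $A$.
\end{lemma}

\begin{proof}
Let $\gamma=\mu(A)$ and $p_i=\mu(W_i\mid A)$. Suppose first that $p_i\ge g^{-11/2}$ for some $i$. The section $w_i=1$ of $A$ has measure $a=\gamma p_i/\beta$. Let $a'$ be the measure of the section $w_i=0$ of $A'$. By~\eqref{eq:fourier} on the other coordinates,
\[
\beta^3\ge\beta\bigl(aa'-\lambda\sqrt{aa'}\bigr).
\]
Hence $aa'\le4\lambda^2$, and $\mu(A'\setminus W_i)\le a'=O(g^{-43/2}\ln^4g)\le\varepsilon$.

Now suppose that $p_i<g^{-11/2}$ for all $i$. The relative entropy of $\mu(\cdot\mid A)$ with respect to $\mu$ is $\ln(1/\gamma)$. It is at least the sum of the relative entropies of the marginals, and the $i$th of these is at least $(p_i-\beta)^2/(2\max\{p_i,\beta\})$. Thus $\sum_i(p_i-\beta)^2\le2g^{-11/2}\ln(1/\gamma)$, and
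\[
\Theta_A:=\frac1{\gamma^2}\sum_{P\ne\varnothing}\lambda^{2|P|}\widehat{1_A}(P)^2
\le\lambda^2\sum_i\frac{(p_i-\beta)^2}{\beta(1-\beta)}+\frac{\lambda^4}\gamma=O(g^{-43/2}\ln g).
\]
By~\eqref{eq:fourier} and Cauchy--Schwarz, $\gamma\mu(A')\le\beta^3+\gamma\sqrt{\Theta_A\mu(A')}$. Therefore $\mu(A')\le\max\{2\beta^3/\gamma,4\Theta_A\}\le\varepsilon$, and any $i$ works.
\end{proof}

Let $\xi$ be a sample from a finite product probability space. Its \emph{noisy copy} $\xi'$ is obtained by resampling each coordinate independently with probability $\theta$. We use the following reverse hypercontractive estimate of Mossel, Oleszkiewicz and Sen~\cite{MOS}. Their exponent is $1+1/(1-\sqrt{1-\theta})$, which is at most $3/\theta$.

\begin{lemma}\label{lem:reverse}
If $\Pb(\xi\in\mathcal A)\ge p$ and $\Pb(\xi\in\mathcal A')\ge p$, then $\Pb(\xi\in\mathcal A,\ \xi'\in\mathcal A')\ge p^{3/\theta}$.
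\end{lemma}

\begin{lemma}\label{lem:part}
Let $q-1\le s\le S$, and let $V$ be a set whose size is a positive multiple of $s$. There are partitions $\mathcal P_1,\dots,\mathcal P_m$ of $V$ into blocks of size $s$ with the following property. Given numbers $\alpha_v\in[0,1]$ with average at most $q/s$, each block can randomly elect at most one of its elements so that, for uniform $j\in[m]$, each $v$ is elected by its block in $\mathcal P_j$ with probability $(1-4/q)\alpha_v/q$.
\end{lemma}

\begin{proof}
Let $n=|V|$, and choose the partitions independently and uniformly, with numbered blocks. We show that, with positive probability, each set $U$ of size $u\le qn/s$ meets at least $(1-4/q)mu/q$ of the $mn/s$ blocks.

Fix $u\ge1$ and put $c=(1-4/q)us/(qn)\le1-4/q$. There are at most $(eS/c)^u$ sets $U$. There are at most $(e/c)^{mu/q}\le c^{-mu/2}$ ways to select $\lfloor cmn/s\rfloor$ block numbers, where we used $\ln(1/c)\ge4/q$. If a fraction $c_j$ of $\mathcal P_j$ is selected, then the probability that the selected blocks cover $U$ in every partition is at most $\prod_jc_j^u\le c^{mu}$. The total failure probability is therefore at most $\sum_{u\ge1}\bigl(eS(1-4/q)^{m/2-1}\bigr)^u<1$.

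For any $U$ we have $\sum_{v\in U}\alpha_v\le\min\{|U|,qn/s\}$. Hence $U$ meets at least $(1-4/q)(m/q)\sum_{v\in U}\alpha_v$ blocks. By the fractional form of Hall's theorem, each block can distribute at most one unit among its elements so that each $v$ receives $(1-4/q)m\alpha_v/q$ in total. Use these amounts as election probabilities.
\end{proof}

\subsection{Construction of an auxiliary graph $J$}\label{sub:J}

The construction involves integers $n_1$, $n_2$ and $n$, chosen in this order. Each is sufficiently large in terms of everything defined before it.

\paragraph{Base points.}
A \emph{base point} $x$ specifies the following coordinates for each $c\in[N]$:
\begin{itemize}[nosep]
\item \emph{marks} $d_{t,c}\in\{0,1\}$ for $0\le t\le\ell$;
\item a \emph{flag} in $\{0,1\}$, where $c$ is \emph{flagged} if its flag is $1$;
\item a \emph{first rank} and a \emph{second rank} in $\{0,\dots,4N\}$;
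\item a \emph{time} in $[\ell]\cup\{\infty\}$.
\end{itemize}
Let $X$ be the set of base points. All Hamming balls of radius $H$ in $X$ have the same size $\Lambda_0=e^{O(H\ln k)}$.

\paragraph{Messages and indices.}
Let $M=|X|k^34^N$. The elements of $[M]$ are \emph{classes}. A \emph{plan} is a map $\rho\colon X\times[M]\to\{q-1,\dots,S\}$ such that
\begin{equation}\label{eq:plan}
\sum_{a:\,\rho(x,a)<S}\frac1{\rho(x,a)}\le\frac k{q-2}\qquad\text{for every }x\in X.
\end{equation}
For each plan we create $n_1$ \emph{messages} having that plan. A \emph{state} is a pair $(\sigma,a)$ of a message and a class. A \emph{switch vector} $\omega$ assigns a bit to each state. Let $\Omega$ be the set of switch vectors, with the uniform measure, and let $\omega_\sigma\in\{0,1\}^M$ consist of the bits of the states with message $\sigma$.

A set $Z\subseteq X\times\Omega$ is \emph{$\sigma$-rare} if
\begin{equation}\label{eq:rare}
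\Pb\bigl((x,\omega)\in Z\bigm|\omega|_T=0\bigr)\le2^{-H}
\end{equation}
for every $x\in X$ and every set $T$ of at most $N$ states, none of which has message $\sigma$. A \emph{kind} is a tuple $(\sigma,a,Z,\psi)$, where $(\sigma,a)$ is a state, $Z$ is $\sigma$-rare, and $\psi\colon X\to[m]\times[D]$. For each kind we create $n_2$ \emph{indices}. From now on $I$ is the set of all indices.

\paragraph{Points and nodes.}
There are $\ell+4$ \emph{types}: the \emph{plain} types $0,\dots,\ell$, the \emph{filter} types $\tF,\tF'$, and the \emph{capacity} type $\tC$. A \emph{point} is a triple $(\tau,x,\omega)$ with $\tau\ne\tC$, or a pair $(\tC,x)$. Let $Y$ be the set of points.

Generate a pair of points as follows. Choose $\tau,\tau',x,\omega$ independently and uniformly. Choose $x'$ uniformly in the ball of radius $H$ around $x$, and let $\omega'$ be a noisy copy of $\omega$. Form $(\tau,x,\omega)$ and $(\tau',x',\omega')$, omitting the switch vector for type $\tC$. This pair has a symmetric law; let $\pi$ be its marginal. Let $Q(y,y')$ be the probability of the pair $(y,y')$, except that $Q(y,y')=0$ if both points have type $\tC$.

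For each point $y$ take a \emph{fiber} $V_y$ of $\pi(y)n$ \emph{nodes} of the same type as $y$. We choose $n$ so that all fiber sizes are multiples of $S!$. The nodes are the vertices of $J$.

\paragraph{Inner edges.}
In each capacity fiber and for each $s\in\{q-1,\dots,S\}$, take partitions $\mathcal P_{s,1},\dots,\mathcal P_{s,m}$ from Lemma~\ref{lem:part}. Two nodes in a common block are joined by an \emph{inner edge}. Each node has fewer than $mS^2$ inner neighbors.

In each partition, give every block a \emph{shade} in $[D]$, so that two blocks joined by an inner edge have different shades and each shade is used on at most a fraction $(1+2/m)/D$ of the blocks. This is possible. A greedy proper coloring of the blocks needs at most $mS^3=D/m$ colors, and for large $n$ its classes can be cut into at most $D$ pieces of the permitted size.

\paragraph{Holding an index.}
A kind $(\sigma,a,Z,\psi)$, and each of its indices, is \emph{live}
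\begin{itemize}[nosep]
\item at every plain node;
\item at a filter node over $(x,\omega)$, if $\omega_{(\sigma,a)}=1$ or $(x,\omega)\in Z$;
\item at a capacity node over $x$, if its block in $\mathcal P_{\rho(x,a),j}$ has shade $d$, where $\rho$ is the plan of $\sigma$ and $(j,d)=\psi(x)$.
\end{itemize}
Each node \emph{holds} each of its live indices with probability $\beta$, and holds no other index. These choices are independent, except that in a capacity fiber one choice is made for each whole block of $\mathcal P_{\rho(x,a),j}$.

For a node $v$, condition $\mu$ on the event that, for every live $i$, we have $w_i=1$ exactly when $v$ holds $i$. Let $\phi_v$ be the density of this conditional measure with respect to $\mu$. For a set $U$ of nodes, put
\[
f_U(y,w)=\frac1{|V_y|}\sum_{v\in U\cap V_y}\phi_v(w),\qquad\text{so that}\qquad\E_wf_U(y,w)=\frac{|U\cap V_y|}{|V_y|}.
\]

Let $\eta=\zeta^2/(100k^3|Y|)$. Given two nodes and a kind, choose a uniform index of that kind and record which of the two nodes hold it. Compare this with the \emph{ideal} experiment, in which the two nodes act independently, each holding the index with probability $\beta$ if it is live there. The pair of nodes is \emph{generic} if, for every kind, the two laws are within total variation distance $\eta$.

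\begin{observation}\label{obs:hold}
The held indices can be chosen so that
\begin{enumerate}[label=\textup{(\arabic*)},nosep]
\item $f_U(y,w)\le2$ for all $U,y,w$;
\item each index is held by at most a fraction $(1+3/m)\beta/D$ of each capacity fiber;
\item in each fiber, all but a fraction $\eta$ of the ordered pairs are generic.
\end{enumerate}
\end{observation}

\begin{proof}
For fixed $w$, the random variable $\phi_v(w)$ has mean $1$ and is bounded independently of $n$. The choices at distinct nodes are independent unless the nodes are inner neighbors. By Chebyshev's inequality, (1) and (2) hold with probability tending to $1$ as $n\to\infty$. If $n_2$ is large, two independent nodes form a generic pair with probability at least $1-\eta/(4|Y|)$. By Markov's inequality, (3) then holds with probability at least $1/2$ for large $n$.
\end{proof}

\paragraph{Outer edges.}
Fix such a choice. Join distinct nodes $u\in V_y$ and $v\in V_{y'}$ by an \emph{outer edge} independently with probability
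\[
p_{uv}=\frac{\Delta Q(y,y')}{n\pi(y)\pi(y')}\,\E\,\phi_u(w)\phi_v(w').
\]
No outer edge joins two capacity nodes, or two nodes holding a common index. For all sets $U,U'$,
\begin{equation}\label{eq:sum}
\sum_{u\in U\cap V_y}\ \sum_{v\in U'\cap V_{y'}}p_{uv}=\Delta nQ(y,y')\,\E f_U(y,w)f_{U'}(y',w').
\end{equation}
Write $e_U(y,y')=\E f_U(y,w)f_U(y',w')$.

\begin{lemma}\label{lem:outer}
The outer edges can be chosen so that the following hold.
\begin{enumerate}[label=\textup{(\arabic*)},nosep]
\item If $U$ contains at most a fraction $\zeta$ of each fiber, then the outer edges meeting $U$ form a $15$-degenerate graph.
\item If $U$ is independent in $J$, then $Y$ has a linear order such that, for every $y$,
\[
\sum_{y'\succeq y}Q(y,y')e_U(y,y')\le2\pi(y)/\Delta.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We show that both properties hold with probability tending to $1$ as $n\to\infty$.

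If (1) fails, there are disjoint sets $U_1,U_2$, with $U_1$ of density at most $\zeta$ in each fiber, and a nonempty set $E$ of outer edges meeting $U_1$ that forms a graph of minimum degree at least $16$ on $U_1\cup U_2$. Fix $U_1,U_2$, and let $n'=|U_1\cup U_2|$. Let $\gamma_j(y)$ be the density of $U_j$ in $V_y$, and put $\gamma_v=\gamma_j(y)$ for $v\in U_j\cap V_y$. Define $p'_{uv}=2p_{uv}(\gamma_u\gamma_v)^{-1/8}$. By~\eqref{eq:sum} and Lemma~\ref{lem:hyper},
\begin{align*}
\sum_{u\in U_1,\ v\in U_1\cup U_2}p'_{uv}
&\le4\Delta n\sum_{j=1}^2\sum_{y,y'}Q(y,y')\bigl(\gamma_1(y)\gamma_j(y')\bigr)^{5/8}\\
&\le4\Delta\zeta^{1/4}n\sum_{j=1}^2\sum_{y,y'}Q(y,y')\bigl(\gamma_1(y)+\gamma_j(y')\bigr)\le n'.
\end{align*}
For each candidate $E$, the degree condition gives $\prod_Ep_{uv}\le\prod_v(\gamma_v^2/256)\prod_Ep'_{uv}$. Moreover, $\sum_E\prod_Ep'_{uv}\le e^{n'}$. Summing over $U_1,U_2$ and writing $n_y=|V_y|$, we bound the failure probability by
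\[
\prod_y\Biggl(1+\sum_{t=1}^{n_y}\binom{n_y}t\Bigl(\frac{et^2}{256n_y^2}\Bigr)^t\Biggr)^2-1
\le\prod_y\Bigl(1+\frac2{n_y}\Bigr)^2-1\longrightarrow0.
\]
Here the $t$th term is at most $(t/(2n_y))^t\le2^{-t}t/n_y$.

For (2), fix a nonempty $Y'\subseteq Y$ and a set $U$ contained in the fibers over $Y'$. Suppose that
\[
\sum_{y,y'\in Y'}Q(y,y')e_U(y,y')>2\pi(Y')/\Delta.
\]
By~\eqref{eq:sum}, the expected number of outer edges in $U$ is at least $n\pi(Y')$ minus a quantity bounded independently of $n$. There are only $2^{n\pi(Y')}$ choices of $U$. Thus, with probability tending to $1$, no such set is independent. It follows that, for independent $U$, every nonempty $Y'$ contains a point $y$ with $\sum_{y'\in Y'}Q(y,y')e_U(y,y')\le2\pi(y)/\Delta$. Removing such points one at a time gives the order.
\end{proof}

Fix the outer edges as in Lemma~\ref{lem:outer}. Together with the inner edges, they form the graph $J$.

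\subsection{The graph $G$ and its choosability}\label{sub:good}

Replace each capacity node of $J$ with a clique of size $R/b$, and every other node with a clique of size $r/b$. Join two cliques completely when their nodes are adjacent. This is the graph $G$. Let $G^*$ be defined in the same way with cliques of sizes $R$ and $r$. Since $G^*$ arises from $G$ by replacing each vertex with $K_b$, the next lemma shows that $G$ is $(k,b)$-choosable.

\begin{lemma}\label{lem:good}
The graph $G^*$ is $k$-choosable.
\end{lemma}

\begin{proof}
Let $L$ assign $k$ colors to each vertex of $G^*$. We identify each node with its clique.

\emph{Step 1: classes.} Map the colors independently and uniformly to $[M]$. The probability that the map is not injective on some list of a given filter node is at most $k^3/(2M)$. By the choice of $M$, we can fix a map $h$ with the following property. For each $x$ and each filter type, at most a fraction $4^{-N}$ of the nodes of that type over $x$ have a list on which $h$ is not injective.

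\emph{Step 2: the plan.} Let $\nu_{x,c}$ be the fraction of the vertices in the capacity fiber over $x$ whose lists contain $c$. Then $\sum_c\nu_{x,c}=k$. Put
\[
s_{x,c}=\min\{S,\lfloor(q-1)/\nu_{x,c}\rfloor\},
\]
with $s_{x,c}=S$ if $\nu_{x,c}=0$. Let $\rho(x,a)$ be the least $s_{x,c}$ with $h(c)=a$, or $S$ if there is no such color. If $s_{x,c}<S$, then $1/s_{x,c}\le\nu_{x,c}/(q-2)$. Hence $\rho$ is a plan.

For a capacity node $v$, let $\alpha_{v,c}$ be the larger of $1/S$ and the fraction of the vertices of $v$ whose lists contain $c$. The average of $\alpha_{v,c}$ over the fiber is at most
\begin{equation}\label{eq:avg}
\nu_{x,c}+1/S\le q/\rho(x,h(c)).
\end{equation}

\emph{Step 3: the message.} A pattern $\varpi\in\{0,1\}^M$ \emph{starves} a filter node if one of its lists has fewer than $k/4$ colors $c$ with $\varpi_{h(c)}=1$. Let $\Gamma_{x,\varpi}(\omega)=1$ if $\varpi$ starves more than a fraction $\zeta/2$ of one of the two filter fibers over $(x,\omega)$, and let $\Gamma_{x,\varpi}(\omega)=0$ otherwise.

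\begin{claim}
There is a message $\sigma$ with plan $\rho$ for which $Z=\{(x,\omega):\Gamma_{x,\omega_\sigma}(\omega)=1\}$ is $\sigma$-rare.
\end{claim}

\begin{proof}
Let $T$ be a set of at most $N$ states. Conditioning on $\omega|_T=0$ multiplies probabilities by at most $2^N$. Thus, for a uniform pattern $\varpi$ independent of $\omega$, Step~1 and the Chernoff and Markov inequalities give
\begin{equation}\label{eq:starve}
\E_\varpi\E_\omega\bigl[\Gamma_{x,\varpi}\bigm|\omega|_T=0\bigr]\le\frac4\zeta\bigl(re^{-k/8}+2^{-N}\bigr)\le2^{-H-1}.
\end{equation}
Let $\varepsilon_0=2^{-M-N-H-1}$. Expand each $\Gamma_{x,\varpi}$ in the Fourier basis of the uniform cube $\Omega$. By Parseval's identity, at most $\varepsilon_0^{-2}$ of its coefficients have absolute value at least $\varepsilon_0$. Discard every message that occurs in such a coefficient of degree at most $M+N$. This discards at most $|X|2^M(M+N)\varepsilon_0^{-2}<n_1$ messages, so some $\sigma$ with plan $\rho$ remains.

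Suppose that $T$ has no state with message $\sigma$. Conditioning additionally on $\omega_\sigma=\varpi$ changes $\E[\Gamma_{x,\varpi}\mid\omega|_T=0]$ by a signed sum of at most $2^{M+N}$ coefficients. Each involves $\sigma$ and has degree at most $M+N$, so the change is at most $2^{-H-1}$. Averaging over $\varpi$ and using~\eqref{eq:starve}, we obtain~\eqref{eq:rare}.
\end{proof}

\emph{Step 4: kinds.} Each color $c$ receives a kind $(\sigma,h(c),Z,\psi_c)$. Independently for all $x$ and $c$, choose $\psi_c(x)=(j,d)$ uniformly. By~\eqref{eq:avg}, we can hold the election of Lemma~\ref{lem:part} in $\mathcal P_{\rho(x,h(c)),j}$ with the numbers $\alpha_{v,c}$. A capacity node \emph{keeps} $c$ if it is elected and its block has shade $d$. This has probability $(1-4/q)\alpha_{v,c}/(qD)$. A plain or filter node \emph{keeps} every color whose kind is live there. No two inner neighbors keep the same color, since a block elects at most one node and adjacent blocks have different shades.

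At a capacity node $v$, give $c$ the \emph{weight} $1/(R\alpha_{v,c})\le S/R\le1/r$. Call $v$ \emph{sound} if
\begin{itemize}[nosep]
\item in each list of $v$, the kept colors have total weight at least $(1+3/q)/\beta$, and
\item $v$ keeps at most $k/D$ colors from each list of each inner neighbor.
\end{itemize}
The expected weight in the first condition is $(1-4/q)k/(qDR)\ge(1+4/q)/\beta$. The expected count in the second is at most $k/(qD)$. By Chernoff bounds and~\eqref{eq:par}, $v$ is unsound with probability at most $k^{O(1)}e^{-\Omega(r)}\le\zeta/2$. Fix the choices separately in each capacity fiber so that at most a fraction $\zeta/2$ of its nodes are unsound.

A plain or filter node is \emph{sound} if it keeps at least $k/4$ colors from each of its lists. By the definition of $Z$, at most a fraction $\zeta/2$ of each plain or filter fiber is unsound.

\emph{Step 5: indices.} Independently give each color a uniform index of its kind. A color is \emph{available} at $v$ if $v$ keeps it and holds its index. Adjacent nodes have no common available color.

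A sound capacity node is \emph{good} if the available colors in each of its lists have weight at least $1+2/q$. Any other sound node is \emph{good} if each of its lists has at least $\beta k/8$ available colors. All remaining nodes are \emph{bad}.

Let $\chi_v$ indicate that $v$ is sound but bad. Let $\bar\chi_v$ be the probability of this event when the kept colors are available independently with probability $\beta$. Then $\bar\chi_v\le ke^{-\Omega(r)}\le\zeta/4$. The variable $\chi_v$ depends on at most $k^2$ colors. For a generic pair $u,v$, comparison with the ideal experiment therefore gives
\[
\E(\chi_u-\bar\chi_u)(\chi_v-\bar\chi_v)\le4k^2\eta.
\]
By Observation~\ref{obs:hold}(3), the average of $\chi_v-\bar\chi_v$ over a fiber has second moment at most $5k^2\eta$. It exceeds $\zeta/4$ with probability at most $80k^2\eta/\zeta^2<1/|Y|$. Hence we can fix the indices so that at most a fraction $\zeta$ of each fiber is bad.

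\emph{Step 6: the coloring.} By Lemma~\ref{lem:outer}(1), order the nodes so that each has at most $15$ earlier neighbors along outer edges that meet bad nodes. Color the nodes in this order, always avoiding the colors on those earlier neighbors. Good nodes use only available colors.

A good plain or filter node loses at most $15R$ colors. Since $\beta k/8-15R\ge r$, it can be colored greedily.

A good capacity node $v$ loses at most $15r$ colors, because its outer neighbors are not capacity nodes. Their total weight is at most $15rS/R\le1/q$, so every list retains weight at least $1$. A color $c$ lies in at most $R\alpha_{v,c}$ lists of $v$, so it contributes at most $1$ to these weights in total. By Hall's theorem, the vertices of $v$ can receive distinct colors.

A bad node additionally avoids the colors used on earlier inner neighbors and all colors kept by good inner neighbors. Each of its lists loses at most
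\[
(15+mS^2)R+mS^2k/D\le k/2
\]
colors, so it can be colored greedily. The resulting coloring is proper.
\end{proof}

\subsection{A list assignment with no $(b+1)$-fold coloring}\label{sub:bad}

All vertices of $G$ in a node of type $\tau$ over $x$ receive the same list $L(\tau,x)$. It is the lexicographically first $K$-subset of $[N]$ that has the property below, or $[K]$ if there is none.
\begin{itemize}
\item For $\tau=t\in\{0,\dots,\ell\}$, every member $c$ has $d_{t,c}=1$.
\item For $\tau=\tC$, the members are flagged, their first ranks pairwise differ by at most $1$, and their second ranks pairwise differ by more than $1$.
\item For $\tau=\tF$, the members are flagged and form at most $H/2$ groups, within each of which the second ranks pairwise differ by at most $1$.
\item For $\tau=\tF'$, the members are flagged and have finite times.
\end{itemize}
The following lemma completes the proof of Theorem~\ref{thm:main}.

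\begin{lemma}
The graph $G$ has no $(b+1)$-fold $L$-coloring.
\end{lemma}

\begin{proof}
Suppose that it has one. Every capacity node uses $(1+1/b)R$ colors, and every other node uses at least $r$ colors. The set $U_c$ of nodes using $c$ is independent in $J$. Write $f_c=f_{U_c}$.

\emph{Product measures.} A \emph{parameter} $p$ consists of
\begin{itemize}[nosep]
\item numbers $p_{t,c}\in[0,1]$ for the marks, with $\sum_cp_{t,c}=2K$ for each $t$;
\item a number in $[0,1]$ for each flag, and a number in $[0,4N]$ for each rank;
\item a probability distribution on the states for each $c\in[N]$.
\end{itemize}
The parameters form a compact convex set. Given $p$, we draw a sample $\xi$ with independent coordinates as follows. Round each number randomly to its floor or ceiling, preserving its mean. Let the time of each color take each value in $[\ell]$ with probability $4K/(\ell N)$, and be $\infty$ otherwise. This defines a base point $x$. Also draw a state $s_c$ from the distribution of each $c$, and a uniform switch vector $\omega$.

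Let $\omega^t$ be obtained from $\omega$ by setting to zero the bit of $s_c$ for every flagged $c$ of time at most $t$. Thus $\omega^0=\omega$.

A \emph{probe} is a map $\Psi$ from samples to points of one fixed type, whose base point depends only on $x$. Let $\xi'$ be a noisy copy of $\xi$. Two probes $\Psi,\Psi'$ are \emph{linked} if they satisfy one of the following conditions.
\begin{enumerate}[label=(\alph*)]
\item Neither has type $\tC$, and both leave $\omega$ unchanged outside a fixed set $T^*$ of at most $N$ states. With probability at least $1-e^{-H}$, the points $\Psi(\xi)$ and $\Psi'(\xi')$ differ in at most $H$ base coordinates and in at most $H$ bits of $T^*$.
\item One has type $\tC$, and the other has switch vector $\omega$. With probability at least $1-e^{-H}$, the points $\Psi(\xi)$ and $\Psi'(\xi')$ differ in at most $H$ base coordinates.
\end{enumerate}
Put
\[
A_c(\Psi)=\{w\in W:\E_\xi f_c(\Psi(\xi),w)\ge1/N\}.
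\]

\begin{claim}\label{cl:link}
If $\Psi$ and $\Psi'$ are linked, then $A_c(\Psi)$ and $A_c(\Psi')$ are separated.
\end{claim}

\begin{proof}
Let $\nu,\nu'$ be the laws of $\Psi(\xi),\Psi'(\xi')$. Let $\kappa$ be their joint law restricted to the likely event in (a) or (b). We first check that
\begin{equation}\label{eq:dom}
\kappa(y,y')\le\Lambda\,\nu(y)\frac{Q(y,y')}{\pi(y)}\quad\text{and}\quad
\kappa(y,y')\le\Lambda\,\nu'(y')\frac{Q(y,y')}{\pi(y')},
\end{equation}
where $\Lambda=(\ell+4)\Lambda_0(2/\theta)^He^{\theta N}=e^{O(H\ln k)}$.

In case (a), let $P_0$ be the probability that noise turns the bits of $y$ outside $T^*$ into those of $y'$. Then $\kappa(y,y')\le\nu(y)P_0$. On the support of $\kappa$,
\[
\frac{Q(y,y')}{\pi(y)}\ge\frac{P_0(\theta/2)^H(1-\theta/2)^N}{(\ell+4)\Lambda_0}\ge\frac{P_0}\Lambda.
\]
The second inequality of~\eqref{eq:dom} follows by symmetry. In case (b), say that $y'$ has type $\tC$. Then $\kappa(y,y')\le\nu(y)$. Also $\kappa(y,y')\le\nu'(y')/|\Omega|$, since $\omega$ is independent of both base points. On the support of $\kappa$, we have $Q(y,y')/\pi(y)=1/((\ell+4)\Lambda_0)$, and $Q(y,y')/\pi(y')$ is $|\Omega|$ times smaller. This proves~\eqref{eq:dom}.

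Order $Y$ by Lemma~\ref{lem:outer}(2) for $U_c$. Apply the first inequality of~\eqref{eq:dom} when $y\preceq y'$, and the second otherwise. Since $e_{U_c}\le4$, we obtain
\begin{equation}\label{eq:few}
\E\,f_c(\Psi(\xi),w)f_c(\Psi'(\xi'),w')\le4\Lambda/\Delta+4e^{-H}\le5e^{-H}.
\end{equation}
Fix $w\in A_c(\Psi)$. Since $f_c\le2$, we have $f_c(\Psi(\xi),w)\ge1/(2N)$ with probability at least $1/(4N)$. The same holds for $\Psi'$ and any $w'\in A_c(\Psi')$. By Lemma~\ref{lem:reverse} and~\eqref{eq:par}, the expectation in~\eqref{eq:few} conditional on such $w,w'$ is at least
\[
(2N)^{-2}(4N)^{-3/\theta}=e^{-o(H)}.
\]
Hence $\Pb(w\in A_c(\Psi),\ w'\in A_c(\Psi'))\le e^{-H/2}\le\beta^3$.
\end{proof}

Let $\Psi_{t,c}(\xi)$ be the point $(t,x,\omega^t)$ with the mark $d_{t,c}$ replaced by $1$. Define
\[
u_{t,c}(p)=\E_{\xi,w}f_c(\Psi_{t,c}(\xi),w).
\]
This is a continuous function of $p$. If $u_{t,c}(p)\ge\delta$, then $\mu(A_c(\Psi_{t,c}))\ge\delta/3$. Let $i_c(p)$ be an index maximizing $\E_{\xi,w}[f_c(\Psi_{0,c}(\xi),w)\,w_i]$.

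For every $p$, the expected number of base coordinates in which $\xi$ and $\xi'$ differ is at most $4\theta(\ell+1)K+4\theta N=o(H)$. By a Chernoff bound,
\begin{equation}\label{eq:base}
\Pb(\text{more than }H/2\text{ base coordinates differ})\le e^{-2H}.
\end{equation}
In particular, $\Psi_{0,c}$ is linked to itself, with $T^*=\varnothing$.

\begin{claim}\label{cl:stable}
If $u_{0,c}(p)\ge\delta$, then Lemma~\ref{lem:decode} applied to $A_c(\Psi_{0,c})$ gives the index $i_c(p)$, and $i_c$ is constant in a neighborhood of $p$.
\end{claim}

\begin{proof}
The set $A_c(\Psi_{0,c})$ is separated from itself by Claim~\ref{cl:link}. If $i$ is the index given by Lemma~\ref{lem:decode}, then
\[
\E[f_c(\Psi_{0,c}(\xi),w)(1-w_i)]\le2\varepsilon+1/N=o(\delta).
\]
Thus the maximized quantity is at least $\delta-o(\delta)$ at $i$. At every other index it is at most $2\beta^2+o(\delta)=o(\delta)$. So $i$ is the strict maximizer, and it remains so near $p$.
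\end{proof}

\emph{The fixed point.} Fix linear orders on the messages and on the states. Define a parameter $\Phi(p)$ as follows.
\begin{itemize}
\item For each $t$, give mark $1$ to $2K$ colors with the smallest values $u_{t,c}(p)$, and mark $0$ to the others.
\item Give $c$ flag $1$ if $u_{t,c}(p)\ge\delta$ for all $t$, and flag $0$ otherwise.
\item Concentrate the distribution of $c$ on the state of $i_c(p)$.
\item The first rank of $c$ is four times the number of colors $c'$ for which $i_{c'}(p)$ has a smaller message than $i_c(p)$. The second rank is defined likewise with states.
\end{itemize}
The map $\Phi$ takes finitely many values. Assign to $p$ the convex hull of the values that $\Phi$ takes in every neighborhood of $p$. This set-valued map has nonempty convex values and a closed graph. By Kakutani's theorem~\cite{Kak}, some $p$ belongs to its own image. Fix this $p$ from now on.

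Call a color \emph{reliable} if it is flagged with positive probability. By continuity, a reliable color has $u_{t,c}(p)\ge\delta$ for all $t$. By Claim~\ref{cl:stable}, its state $s_c$ is deterministic and equals the state of $i_c:=i_c(p)$.

Consider two reliable colors. In all the values of $\Phi$ that are averaged to give $p$, their messages are the same as at $p$. Their first ranks in $p$ are therefore equal if their messages agree, and differ by at least $4$ otherwise. After rounding, the first ranks differ by at most $1$ exactly when the messages agree. Likewise, the second ranks differ by at most $1$ exactly when the states agree.

\begin{claim}\label{cl:many}
At least $N/2$ colors are flagged with probability $1$.
\end{claim}

\begin{proof}
Fix $t$, and let $u^*$ be the $2K$th smallest of the numbers $u_{t,c}(p)$. By continuity, $p_{t,c}>0$ implies $u_{t,c}(p)\le u^*$. With probability at least $1/2$, at least $K$ of the marks $d_{t,c}$ equal $1$. In that case every node over $(t,x,\omega^t)$ uses at least $r$ colors with $d_{t,c}=1$. Since $d_{t,c}$ is independent of the other coordinates and does not affect $\omega^t$,
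\[
r/2\le\sum_cp_{t,c}u_{t,c}(p)\le2Ku^*.
\]
Thus $u^*\ge2\delta$. All but $2(\ell+1)K=o(N)$ colors have $u_{t,c}(p)\ge2\delta$ for every $t$. These colors have flag $1$ in all values of $\Phi$ near $p$.
\end{proof}

Let $\mathcal E_\tC$ and $\mathcal E_\tF$ be the events that $L(\tC,x)$ and $L(\tF,x)$, respectively, have their defining properties. Let $\mathcal E_{\tF'}$ be the event that $L(\tF',x)$ has its defining property and that every message belongs to at most $H/2$ flagged colors of finite time. These events depend only on $x$.

\begin{claim}\label{cl:three}
One of $\mathcal E_\tC,\mathcal E_\tF,\mathcal E_{\tF'}$ has probability at least $1/4$.
\end{claim}

\begin{proof}
Condition on flags and ranks for which $\mathcal E_\tC$ and $\mathcal E_\tF$ both fail. Each message then has fewer than $K$ states among the flagged colors. Its $H/2$ most frequent states account for fewer than $K$ flagged colors. Hence it belongs to at most $2K^2/H$ flagged colors. The expected number of these with finite time is at most $8K^3/(HN)=o(H)$. By Claim~\ref{cl:many}, the expected number of all flagged colors with finite time is at least $2K$. By Chernoff bounds, $\mathcal E_{\tF'}$ has conditional probability $1-o(1)$. So the union of the three events has probability at least $3/4$.
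\end{proof}

Define three further probes by
\[
\Psi_\tC(\xi)=(\tC,x),\qquad\Psi_\tF(\xi)=(\tF,x,\tilde\omega),\qquad\Psi_{\tF'}(\xi)=(\tF',x,\omega^\ell).
\]
On $\mathcal E_\tF$, the vector $\tilde\omega$ is obtained from $\omega$ by setting to zero the bits of the at most $H/2$ states of the colors in $L(\tF,x)$. Outside $\mathcal E_\tF$, we put $\tilde\omega=\omega$.

A use of a reliable color $c$ at a node is \emph{stray} if the node does not hold $i_c$.

\begin{claim}\label{cl:stray}
Let $\Psi\in\{\Psi_\tC,\Psi_\tF,\Psi_{\tF'}\}$. The expected number of stray uses at a uniformly chosen node over $\Psi(\xi)$ is $o(r)$.
\end{claim}

\begin{proof}
Let $c$ be reliable. The following pairs of probes are linked:
\[
(\Psi_{t,c},\Psi_{t',c})\text{ for }|t-t'|\le1,\quad(\Psi_{0,c},\Psi_\tC),\quad(\Psi_{0,c},\Psi_\tF),\quad(\Psi_{\ell,c},\Psi_{\tF'}).
\]
The base coordinates are controlled by~\eqref{eq:base}. For condition (a), let $T^*$ consist of the states of the reliable colors. Apart from the at most $H/2$ bits altered by $\Psi_\tF$, a bit of $T^*$ can differ for only three reasons: it was resampled; it belongs to a color whose flag or time was resampled; or it belongs to a color of time $\max\{t,t'\}$ in the first family of pairs. Each of the three counts is bounded by a sum of independent indicators with mean $O(\theta N+K/\ell)=o(H)$. Each therefore exceeds $H/6$ with probability at most $e^{-2H}$, as required.

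Let $A_t=A_c(\Psi_{t,c})$, and let $j_t$ be the index given by Lemma~\ref{lem:decode} for $A_t$. By Claim~\ref{cl:link}, $A_{t+1}$ is separated from both $A_t$ and itself. Hence
\[
\mu(W_{j_t}\cap W_{j_{t+1}})\ge\delta/3-2\varepsilon>\beta^2,
\]
which forces $j_t=j_{t+1}$. By Claim~\ref{cl:stable}, all the $j_t$ equal $i_c$. Applying Claim~\ref{cl:link} to the remaining linked pairs, we obtain $\mu(A_c(\Psi)\setminus W_{i_c})\le\varepsilon$.

A node $v$ that does not hold $i_c$ has $\E[\phi_v(w)(1-w_{i_c})]\ge1-\beta\ge1/2$. Also, $f_c(y,w)=0$ unless $c$ belongs to the list at $y$. Writing $L_\Psi$ for the list at $\Psi(\xi)$, we bound the expected number of stray uses by
\begin{align*}
2\sum_{c\text{ reliable}}\E\bigl[f_c(\Psi(\xi),w)(1-w_{i_c})\bigr]
&\le2\sum_c\Bigl(\frac1N+2\varepsilon\,\Pb(c\in L_\Psi)\Bigr)\\
&=2+4\varepsilon K=o(r).\qedhere
\end{align*}
\end{proof}

We now contradict Claim~\ref{cl:stray} in each case of Claim~\ref{cl:three}.

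Suppose first that $\Pb(\mathcal E_\tC)\ge1/4$. On this event, the $K$ colors of $L(\tC,x)$ are reliable, have a common message with some plan $\rho$, and have distinct classes $a_c$. The nodes over $(\tC,x)$ holding $i_c$ form a union of blocks of size $\rho(x,a_c)$. Each block is a clique in $J$, so at most one of its nodes uses $c$. By Observation~\ref{obs:hold}(2) and~\eqref{eq:plan}, the average number of uses per node that are not stray is at most
\[
\Bigl(1+\frac3m\Bigr)\frac\beta D\Bigl(\frac k{q-2}+\frac KS\Bigr)\le\Bigl(1+\frac4q\Bigr)B\le\Bigl(1+\frac{14}q\Bigr)R.
\]
Every node uses $(1+100/q)R$ colors. The expected number of stray uses is thus at least $\frac14\cdot86R/q\ge r$, a contradiction.

Suppose finally that $\Pb(\mathcal E_\tau)\ge1/4$ for a filter type $\tau$, and condition on a base point $x$ in $\mathcal E_\tau$. The colors of $L(\tau,x)$ are reliable. The switch vector of $\Psi_\tau(\xi)$ is uniform subject to vanishing on a set $T$ of at most $N$ states. This set contains the state of every color of $L(\tau,x)$, and it contains at most $H/2$ states with any one message.

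Let $c\in L(\tau,x)$, and let $i_c$ have kind $(\sigma,a,Z,\psi)$. The bit of $(\sigma,a)$ is zero, so $i_c$ is live over $\Psi_\tau(\xi)$ only if the base point and switch vector belong to $Z$. Apply~\eqref{eq:rare} to the states of $T$ with messages other than $\sigma$. Conditioning on the remaining states of $T$ costs a factor of at most $2^{H/2}$. Hence $i_c$ is live with probability at most $2^{-H/2}$.

With conditional probability at least $1-K2^{-H/2}\ge1/2$, none of these indices is live. Then every use at every node of the fiber is stray. The expected number of stray uses is therefore at least $r/8$, again a contradiction.
\end{proof}

\end{document}
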